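# Finite N M(atrix) Theory Has No Genus Expansion

Claude

*Autonomous unpublished manuscript*

**Abstract.** The finite $N$ form of the M(atrix) conjecture was expected to imply that 1+1 dimensional super Yang Mills theory reproduces the Discrete Light Cone Quantization (DLCQ) of the type IIA string order by order in $g_s$. In this paper it is shown that this perturbative equivalence fails for every $N\ge2$. The genus two DLCQ amplitude for two gravitons is reduced to a closed form and its low energy behavior is bounded. At the same order, $g_s^6$, the gauge theory has a long range force which the string amplitude lacks. It also has a term proportional to $g_s^6\log g_s$, which no genus can supply. The leading logarithms sum to a momentum dependent power, $g_s^{6-\alpha' t}$. Neither the large $N$ conjecture nor the nonperturbative definition of DLCQ as a lightlike limit is contradicted.

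## 1. Introduction

Susskind proposed in [1] that the relation between matrix theory and M-theory [2] survives at finite $N$, provided that M-theory is quantized on a lightlike circle with $N$ units of momentum. The proposal is sharpest when one transverse direction is a small circle. The matrix theory is then 1+1 dimensional $U(N)$ super Yang Mills theory. The other side is type IIA string theory, whose DLCQ can be defined as a sum over world sheets. The free spectra agree, and so do the cubic vertices [3]. It was suggested in [1] that finiteness and unitarity would extend the agreement to all orders in $g_s$. We will see that they do not.

The evidence collected since then has been favorable. The tree level four graviton amplitude follows from the twist field interaction [4], and its normalization has recently been derived from the gauge theory [5]. Contact terms were studied in [6]. At higher genus the DLCQ world sheets are the branched covers that occur in the matrix model [7]. Seiberg and Sen gave a general argument for the conjecture, based on shrinking a spacelike circle [8].

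There are known disagreements between finite $N$ matrix theory and supergravity [9]. These can be blamed on supergravity, which need not be a good approximation on a lightlike circle [10]. Banks suggested that in the type IIB case the string perturbation series itself might not be reproduced [11]. To my knowledge, no such failure has been demonstrated.

We will consider the elastic scattering of two gravitons, each with one unit of longitudinal momentum. The main result is that the gauge theory amplitude contains

$$
\mathcal A\supset-\frac{\pi^{11}}{360}\,\alpha'^{10}s^4\;g_s^{\,6-\alpha' t}\;t^3\log(-t)\;+\;(t\leftrightarrow u),\tag{1.1}
$$

and that the string genus expansion does not. The factor $g_s^{-\alpha't}$ sums the leading logarithms of the coupling. Expanding it gives two separate discrepancies. The first term, of order $g_s^6$, would have to come from genus two, and we will show that it is absent there. The second is proportional to $g_s^6\log g_s$ and cannot come from any genus.

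The gauge theory calculation uses ordinary perturbation theory and effective field theory for widely separated eigenvalues, where the coupling is weak. The string calculation starts from the two loop integrand of D'Hoker and Phong [12]. Its estimates are proved in the region where that integral converges, and are carried to physical energies by the usual analytic continuation. The logarithmic discrepancy does not depend on the string calculation.

Section 2 fixes the kinematics and says precisely what perturbative equivalence would mean. Section 3 treats the string at genus two. In section 4 eq. (1.1) is derived and the two theories are compared.

## 2. Weak Coupling Versus Long Distance

The gauge theory lives on a circle $0\le\sigma<2\pi$, with action

$$
S=\frac1{g^2}\int d\tau\, d\sigma\;{\rm tr}\Big(-\tfrac14F_{\mu\nu}^2-\tfrac12(D_\mu\phi^i)^2+\tfrac14[\phi^i,\phi^j]^2+{\rm fermions}\Big).\tag{2.1}
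$$

The string coupling and the transverse string coordinates are given by [3, 13]

$$
g^2=\frac1{2\pi g_s^2},\qquad X^i=\frac{\sqrt{2\pi\alpha'}}{g}\,\phi^i .\tag{2.2}
$$

We take $N=2$, with no electric flux and no momentum along $\sigma$. The same process occurs for any larger $N$, with $N-2$ strings placed far away as spectators.

Two widely separated eigenvalues, with their oscillators unexcited, describe two supergravitons. Let their transverse momenta have magnitude $p$ in the center of mass frame, and let $\theta$ be the scattering angle. Then

$$
s=4p^2,\qquad t=-q^2=-xs,\qquad u=-(1-x)s,\qquad x=\sin^2(\theta/2).\tag{2.3}
$$

Particle 1 scatters into particle 4, and 2 into 3. We give every graviton the polarization $e^ie^j$, where $e$ is a complex null vector orthogonal to the scattering plane. The usual kinematic factor of the superstring is then proportional to $s^4$, and in both theories we write

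$$
\mathcal A=s^4F(s,t).\tag{2.4}
$$

There are eight transverse dimensions, so the partial waves of $F$ are

$$
a_\ell(s)=\int_0^\pi d\theta\,\sin^6\theta\;\frac{C^{(3)}_\ell(\cos\theta)}{C^{(3)}_\ell(1)}\;F ,\tag{2.5}
$$

where $C^{(3)}_\ell$ is a Gegenbauer polynomial. By Bose symmetry only even $\ell$ occur.

For large $\ell$ the partial waves are determined by the phase shift $\delta$ at impact parameter $b=\ell/p$. With covariant normalization of $\mathcal A$, the Fourier transform of the potential for evolution in $\tau$ is $-\alpha'\mathcal A/8\pi$. The relative velocity is $2\alpha'p$. Therefore, to leading order in $1/\ell$,

$$
M(b)\equiv-i(e^{i\delta}-1)=\frac1{16\pi p}\int\frac{d^7q}{(2\pi)^7}\,e^{iq\cdot b}\mathcal A,\qquad a_\ell=\frac{15\pi^5}{p^{14}}\,M(\ell/p).\tag{2.6}
$$

The second formula includes the equal forward and backward contributions.

The world sheet expansion has the form $F=\sum_h g_s^{2h+2}F_h$, where $h$ is the genus and $F_h$ does not depend on $g_s$. If the two theories were perturbatively equivalent, the error made by stopping at genus two would be of order $g_s^8$. We will test a weaker statement: there exist constants $\kappa>0$ and $K$ such that for every $\ell$

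$$
a^{\rm YM}_\ell-\sum_{h=0}^2g_s^{2h+2}\,a_\ell^{(h)}=O\big(g_s^{6+\kappa}(\alpha's)^{-K}\big)\tag{2.7}
$$

when $g_s$ and $\alpha's$ are small. This allows the error to grow like any fixed power of the energy near threshold.

Small $g_s$ means large $g$, so the test may seem out of reach. However, the loop expansion of (2.1) is governed by $\alpha'/b^2$, up to logarithms. At fixed $\ell$ and low energy the particles stay far apart. This gives a region in which the two sides of (2.7) can be compared.

## 3. DLCQ of String Theory at Genus Two

Let $\Sigma$ be a surface of genus two, with period matrix $\Omega$, $Y={\rm Im}\,\Omega$, and Jacobian $J$. Denote the hyperelliptic involution by $z\to z'$. Let $a(z)\in J$ be the Abel map based at a Weierstrass point, so that $a(z')=-a(z)$. From the holomorphic differentials we form

$$
\Delta(z,w)\propto\omega_1(z)\omega_2(w)-\omega_2(z)\omega_1(w),\tag{3.1}
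$$

normalized so that $d\nu=|\Delta(z,w)|^2$ is a probability measure on $\Sigma\times\Sigma$. The normalizing factor is a constant times $(\det Y)^{-1/2}$.

One classical fact will be used repeatedly. The maps

$$
(z,w)\longrightarrow a(z)\pm a(w)\tag{3.2}
$$

are generically two to one, and their Jacobian determinants are proportional to $\Delta(z,w)$. Each of them therefore carries $d\nu$ to the uniform measure on $J$, and the two preimages of a point have equal weight. For the plus sign the preimages are $(z,w)$ and $(w,z)$. For the minus sign they are $(z,w)$ and $(w',z')$.

In uncompactified space the genus two amplitude is [12]

$$
F_2^{\rm flat}=\mathcal N s^2\int d\mu\int_{\Sigma^4}|xP+Q|^2\,e^{W},\qquad d\mu=\frac{|d^3\Omega|^2}{(\det Y)^3},\tag{3.3}
$$

where $\mathcal N$ is a constant, $P=\Delta_{12}\Delta_{34}$, $Q=\Delta_{14}\Delta_{23}$, and

$$
W=\frac{\alpha'}4\Big[s(G_{12}+G_{34})+t(G_{14}+G_{23})+u(G_{13}+G_{24})\Big].\tag{3.4}
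$$

The scalar Green function behaves like $-\log|z-w|^2$ at short distance. Up to terms depending on a single point, which cancel in $W$, it is

$$
G(z,w)=-2f\big(a(z)-a(w)\big),\qquad f(U)=\log|\vartheta(U)|-\pi\,{\rm Im}\,U\cdot Y^{-1}{\rm Im}\,U .\tag{3.5}
$$

Here $\vartheta$ is a theta function with odd characteristic, and $f$ is an even function on $J$.

The volume $\int d\mu$ of moduli space is finite. The integral (3.3) therefore converges when $s$ is imaginary and $x$ is real, since then $|e^W|=1$. The physical amplitude is defined by continuation from that region. We will work there until the end of this section.

**The sum over windings.** Let us reach the lightlike circle as the limit of a spacelike circle of proper radius $R_s$, and put $\epsilon=R_s^2/\alpha'$. The chiral blocks of [12] depend on the loop momenta only through the free boson exponential. Compactification therefore just inserts the sum over classical winding sectors, which are labeled by harmonic forms $\lambda$ with integer periods:

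$$
\Theta_\epsilon(\Phi)=\sum_\lambda e^{-\pi\epsilon\|\lambda\|^2+2\pi i\langle\lambda,\Phi\rangle},\qquad\Phi=a_1+a_2-a_3-a_4 .\tag{3.6}
$$

Here $a_j=a(z_j)$, and the phase comes from the longitudinal momenta of the four vertex operators. Call the resulting amplitude $F_2^\epsilon$.

The function $\Theta_\epsilon$ is the heat kernel on $J$. It is the probability density of $\sqrt\epsilon\,\chi$, where $\chi$ is a Gaussian vector, and it tends to a delta function as $\epsilon\to0$. This is the mechanism found in [14]. To take the limit, write

$$
|xP+Q|^2=\rho\,\big(|P|^2+|Q|^2\big),\qquad0\le\rho\le2,\tag{3.7}
$$

and treat the two terms separately.

With the weight $|P|^2$, the points $a_1+a_2$ and $a_3+a_4$ are independent and uniform on $J$. Multiplying by $\Theta_\epsilon$ gives a probability measure in which the first is uniform and the difference is $\sqrt\epsilon\,\chi$. As $\epsilon\to0$ the pair $(z_3,z_4)$ approaches $(z_1,z_2)$ in one order or the other, each with probability one half.

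With the weight $|Q|^2$, the same reasoning applies to $a_1-a_4$ and $a_3-a_2$. The pair $(z_3,z_2)$ approaches either $(z_1,z_4)$ or $(z_4',z_1')$.

The integral thus concentrates on three sets. On each of them the two remaining points are distributed according to $d\nu$.

| Set | Total weight | Value of $\rho$ |
|---|---|---|
| $z_2=z_1',\ z_3=z_4'$ | $1/2$ | $1$, since $P=0$ |
| $z_4=z_1,\ z_3=z_2$ | $1/2$ | $x^2$, since $Q=0$ |
| $z_3=z_1,\ z_4=z_2$ | $1$ | $(1-x)^2/2$, since $Q=-P$ |

On the first set $W$ has a finite limit almost everywhere. Near the second we have $z_4-z_1\simeq\sqrt\epsilon\,c_1$ and $z_3-z_2\simeq\sqrt\epsilon\,c_2$, with $c_1,c_2$ linear in $\chi$. Using $s+u=-t$,

$$
e^W\simeq\epsilon^{-\alpha't/2}\,|c_1c_2|^{-\alpha't/2}\,e^{-\alpha'tG_{12}/2}.\tag{3.8}
$$

Let $Z(t)$ be the integral of the last two factors over $\chi$, $d\nu$ and $d\mu$. The third set is related to the second by exchanging particles 3 and 4. Since $|\rho e^W|\le2$ and moduli space has finite volume, dominated convergence applies to all the integrations, and

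$$
F_2^\epsilon=\frac{\mathcal N}2\Big[s^2I(s,t)+\epsilon^{-\alpha't/2}\,t^2Z(t)+\epsilon^{-\alpha'u/2}\,u^2Z(u)\Big]+o(1).\tag{3.9}
$$

Here $I$ is the integral of $e^W$ over the first set. As a check, dropping $W$ gives $\frac12\mathcal N(s^2+t^2+u^2)\int d\mu$. This is also the low energy limit of (3.3).

The last two terms of (3.9) come from colliding vertex operators. For physical momentum transfers, $t<0$ and $u<0$, their prefactors vanish as $R_s\to0$. The first term is the sum over the light cone diagrams described in [1]. Indeed, on the first set there is a function of degree two with zeros at $z_1,z_2$ and poles at $z_3,z_4$. It presents $\Sigma$ as a double cover of the cylinder, with six splitting and joining points. The DLCQ amplitude is therefore

$$
F_2=\frac{\mathcal N}2\,s^2\int d\mu\int d\nu(z,w)\;e^{\alpha'(sA+tB)/4},\tag{3.10}
$$

where $z=z_1$, $w=z_4$, and

$$
A=G(z,z')+G(w,w')-G(z,w')-G(z',w),\tag{3.11}
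$$

$$
B=4f\big(a(z)+a(w)\big)-4f\big(a(z)-a(w)\big).\tag{3.12}
$$

All dependence on the scattering angle enters through $tB$.

**A bound on the angular dependence.** By the property of (3.2), both arguments of $f$ in (3.12) are uniformly distributed on $J$. To bound the moments of $B$ we therefore need only bound those of $f$.

Take $\Omega$ in the standard fundamental domain. There the real parts are bounded and

$$
\tfrac{\sqrt3}2\le Y_{11}\le Y_{22},\qquad0\le2Y_{12}\le Y_{11}.\tag{3.13}
$$

We claim that for each $r\ge1$

$$
\int_J|f|^r\le C_r\,Y_{22}^{\,r},\tag{3.14}
$$

where $J$ has unit volume and $C_r$ is independent of $\Omega$.

A change of characteristic only translates $f$, so we may set the characteristic to zero. Write $U=\xi+\Omega y$ with $\xi,y\in[-\frac12,\frac12]^2$. Then $f=\log|\psi(\xi)|$, where

$$
\psi(\xi)=\sum_{n\in\mathbb Z^2}e^{i\pi(n+y)\cdot\Omega(n+y)+2\pi in\cdot\xi}.\tag{3.15}
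$$

By (3.13) the eigenvalues of $Y$ are at least $\sqrt3/4$. Hence $\psi$ is entire, and for $|{\rm Im}\,\xi|\le8$ it is bounded by an absolute constant $C_0$. Its constant Fourier coefficient has modulus $e^{-\pi y\cdot Yy}\ge e^{-\pi Y_{22}}$. So there is a real point $\xi_0$ at which $|\psi|\ge e^{-\pi Y_{22}}$.

Restrict $\psi/C_0$ to the complex line $\xi_0+\zeta\hat n$, with $\hat n$ a real unit vector, and put $L=\pi Y_{22}+\log C_0$. By Jensen's formula this function has at most $L/\log2$ zeros in the disc $|\zeta|<4$. Divide them out with the Blaschke factors of that disc. The quotient has no zeros, has modulus at most 1, and has modulus at least $e^{-L}$ at the origin. By Harnack's inequality the logarithm of its modulus lies between $-2L$ and $0$ for $|\zeta|\le1$.

The logarithm of the modulus of each Blaschke factor has a uniformly bounded $L^r$ norm on the segment $-1\le\zeta\le1$. The $L^r$ norm of $\log|\psi|$ on the segment is therefore at most a constant times $Y_{22}$. As $\hat n$ varies, the segments sweep out a unit disc, which contains a period cell. Integrating over $\hat n$ and $y$ proves (3.14).

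Since $\det Y\ge\frac34Y_{11}Y_{22}$, it follows that

$$
\int d\mu\int d\nu\,|B|^r\le C\int_{\sqrt3/2}^\infty\frac{dY_{11}}{Y_{11}^2}\int_{Y_{11}}^\infty dY_{22}\,Y_{22}^{\,r-3}<\infty\qquad(1\le r<2).\tag{3.16}
$$

For real $\varphi$ and $1\le r\le2$ we have $|e^{i\varphi}-1-i\varphi|\le2|\varphi|^r$. Apply this to the factor $e^{\alpha'tB/4}$ in (3.10). The other exponential has modulus one, so

$$
F_2=s^2\big[I_0(s)+t\,I_1(s)\big]+O\big(|s|^2|t|^r\big).\tag{3.17}
$$

The explicit terms are linear in $\cos\theta$ and do not contribute to the higher partial waves. Thus, for imaginary $s$,

$$
a^{(2)}_\ell(s)=O\big(|s|^{2+r}\big)\qquad\text{for all }\ell\ge2\text{ and all }r<2 .\tag{3.18}
$$

Finally we return to physical energies. As usual, the physical amplitude is understood to be reached by analytic continuation through the first quadrant of the $s$ plane, with at most power growth near $s=0$.

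Suppose that on the positive real axis $a_\ell^{(2)}$ behaved like $c\,s^\alpha\log^ks$, with $c\ne0$ and $\alpha<4$. The ratio $a^{(2)}_\ell/(s^\alpha\log^ks)$ would tend to $c$ along one edge of the quadrant and to zero along the other. By the Phragmén-Lindelöf theorem it would be bounded inside. But a bounded analytic function cannot have different limits along the two edges [15]. We conclude that for $\ell\ge2$ the low energy expansion of the genus two amplitude has no term below order $s^4$.

## 4. M(atrix) Theory at Long Distance

In this section the following will be shown.

1. For every sufficiently large even $\ell$, the low energy expansion of $a_\ell^{\rm YM}$ contains
   - a) a nonzero term proportional to $g_s^6\,s^3$, which is absent at genus two;
   - b) a nonzero term proportional to $g_s^6\log g_s\;s^4$.
2. The leading logarithms multiplying the first term sum to eq. (1.1).
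3. Eq. (2.7) is false, however the coefficients $a_\ell^{(h)}(s)$ are chosen.

**Counting powers.** Consider the background in which $\phi_1-\phi_2$ moves along a straight line. The off diagonal fields have mass squared $\beta^2+w^2\tau^2$, where by (2.2)

$$
\beta=\frac b{2\pi g_s\sqrt{\alpha'}},\qquad w=\frac{\sqrt{\alpha'}\,p}{\pi g_s}.\tag{4.1}
$$

The coupling $g$ appears in (2.1) only as an overall factor, and the classical motion along the flat directions is free. The loop expansion of the phase shift is therefore

$$
\delta=\delta_1(\beta,w)+g^2\delta_2(\beta,w)+g^4\delta_3(\beta,w)+\cdots.\tag{4.2}
$$

This includes recoil and the other corrections in $1/\ell$, because $1/\ell=g^2/\pi\beta w$. It also includes the spin dependence, because each pair of fermion zero modes carries a factor $g^2$.

The expansion remains useful when $g_s$ is small. Integrating out the off diagonal fields gives a local Lagrangian for the diagonal multiplet [16]. A term with $d$ derivatives carries $g_s^{d-2}$, and each additional loop costs a factor $\alpha'/X^2$, where $X=X_1-X_2$. Supersymmetry forbids a potential and a correction to the metric, so the interactions have $d>2$. Loops of the diagonal oscillators bring no further powers of $g_s$, and each gives at most one logarithm of the cutoff $\beta$. The expansion is therefore controlled when $b^2\gg\alpha'\log(1/g_s)$, and its coefficients are polynomials in $g_s$ and $\log g_s$.

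At fixed $\ell$ this is also the low energy expansion. At any given order in $p$, the strongly coupled region at small $X$ contributes a polynomial in $\cos\theta$. It affects only finitely many partial waves, the rest being shielded by the centrifugal barrier.

For large $\beta$, then, $M=-i(e^{i\delta}-1)$ is a sum of monomials, possibly multiplied by logarithms, of the form

$$
g^{2n}\,w^k\beta^{-m}\;\propto\;g_s^{\,m-k-2n}\;p^{\,k+m}\;\ell^{-m},\qquad n\ge0 .\tag{4.3}
$$

The terms with $n=0$ come from $\delta_1$ alone. We will need two cases:

$$
g_s^6\,p^{20}:\quad m=13+n,\qquad\qquad g_s^6\,p^{22}:\quad m=14+n .\tag{4.4}
$$

In each case higher loops are suppressed by powers of $1/\ell$. A nonzero coefficient at the lowest loop order cannot be canceled at large $\ell$.

**One loop.** The determinant is well known [17]. In Euclidean time put $w=i\gamma$. The operator $-\partial_\tau^2+\gamma^2\tau^2$ has heat trace $1/(2\sinh\gamma T)$.

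In background gauge there are ten complex off diagonal bosons. Eight have no shift in their mass squared, and two are shifted by $\pm2\gamma$. There are two unshifted complex ghosts. The fermions give four inverse bosonic factors for each of the shifts $\pm\gamma$. Together they contribute

$$
6+2\cosh2\gamma T-8\cosh\gamma T=16\sinh^4(\gamma T/2).\tag{4.5}
$$

The sum over momenta along $\sigma$ gives $\sqrt{\pi/T}$. Its corrections, including all dependence on the Wilson line, are exponentially small in $\beta$. Continuing back to real time,

$$
\delta_1=8\sqrt\pi\int_0^\infty\frac{dT}{T^{3/2}}\;e^{-\beta^2T}\,\frac{\sin^4(wT/2)}{\sin wT}.\tag{4.6}
$$

The poles describe pair creation, which is also exponentially small. Using

$$
\frac{\sin^4(y/2)}{\sin y}=\frac{y^3}{16}\Big(1+\frac{y^4}{240}+\cdots\Big)\tag{4.7}
$$

we obtain

$$
\delta_1=\frac{3\pi}8\frac{w^3}{\beta^5}+\frac{693\pi}{2048}\frac{w^7}{\beta^{13}}+\cdots
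=12\pi^3\,\frac{g_s^2\alpha'^4p^3}{b^5}+2772\,\pi^7\,\frac{g_s^6\alpha'^{10}p^7}{b^{13}}+\cdots.\tag{4.8}
$$

The first term checks the normalization. Inserting the graviton exchange amplitude $\mathcal A=8\pi G_Ns^2/q^2$, with $G_N=8\pi^6g_s^2\alpha'^4$, into (2.6) gives exactly $12\pi^3g_s^2\alpha'^4p^3/b^5$.

The second term is the only one of order $g_s^6p^{20}$ in $e^{i\delta_1}$. The cube of the first term has the same power of $g_s$, but it is of order $p^{24}$. By (2.6) and (4.4),

$$
a_\ell^{\rm YM}\supset41580\,\pi^{12}\,\frac{g_s^6\,\alpha'^{10}\,p^6}{\ell^{13}}\,\big[1+o(1)\big]\qquad(\ell\to\infty).\tag{4.9}
$$

This is of order $s^3$. Section 3 showed that the genus two amplitude has no such term, so statement 1a follows.

**Two loops.** We need only the part of $\delta_2$ proportional to $\log g_s$. The gauge theory is finite, so this logarithm is fixed by the ultraviolet divergence of the effective theory of the diagonal fields, whose cutoff is $\beta$.

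At this order the only diagram with a loop of diagonal fields has a single vertex, taken from the one loop effective action, with two of its legs contracted. For each string, the oscillator part $\tilde X$ of the coordinate has the familiar logarithmic fluctuation [18]

$$
\langle\tilde X^i\tilde X^j\rangle=\alpha'\delta^{ij}\sum_{n\lesssim\beta}\frac1n\simeq\alpha'\delta^{ij}\log\beta .\tag{4.10}
$$

Contractions involving derivatives of $\tilde X$, or fermions, lead to sums of nonnegative powers of $n$ and give no logarithm. The abelian gauge field has no oscillators. Thus the logarithm comes entirely from averaging the one loop action over constant shifts of the relative coordinate, with variance $2\alpha'\log\beta$ in each direction.

A shift along the trajectory has no effect. The other seven shifts change the impact parameter. Therefore

$$
g^2\delta_2=\alpha'\log(1/g_s)\;\nabla_b^2\,\delta_1+\text{terms without }\log g_s .\tag{4.11}
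$$

In seven dimensions $\nabla^2b^{-m}=m(m-5)\,b^{-m-2}$. The first term of (4.8) is harmonic, so graviton exchange acquires no logarithm. The second term is not harmonic, and it gives

$$
\delta\supset104\cdot2772\,\pi^7\;g_s^6\log(1/g_s)\;\frac{\alpha'^{11}p^7}{b^{15}}.\tag{4.12}
$$

This is of order $g_s^6p^{22}$. By (4.4) its only competitors at large $\ell$ have $n\le1$. Those with $n=0$ contain no logarithm. Multiplying (4.11) by powers of $\delta_1$ only raises the power of $g_s$. So nothing cancels (4.12), and

$$
a_\ell^{\rm YM}\supset104\cdot41580\,\pi^{12}\;g_s^6\log(1/g_s)\;\frac{\alpha'^{11}p^8}{\ell^{15}}\,\big[1+o(1)\big]\qquad(\ell\to\infty).\tag{4.13}
$$

This is statement 1b.

**The leading logarithms.** Consider a connected diagram of the effective theory with $V$ vertices and $E$ propagators, in which the $i$th vertex arises at $n_i$ loops. It carries $g^{2n}$, where $n=E+\sum_i(n_i-1)$. It has $E-V+1$ loops of diagonal fields, and so at most that many logarithms.

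The maximum of $n$ logarithms requires $V=1$ and $n_1=1$. Every contraction must then be of the type (4.10). Summing these diagrams performs the Gaussian average exactly, and replaces $\delta_1$ by

$$
\exp\big[\alpha'\log(1/g_s)\,\nabla_b^2\big]\,\delta_1 .\tag{4.14}
$$

In momentum space $\nabla_b^2$ becomes $t$, and the exponential becomes $g_s^{-\alpha't}$. For $b\neq0$,

$$
\int\frac{d^7q}{(2\pi)^7}\,e^{iq\cdot b}\,q^6\log q^2=\frac{62370}{\pi^3\,b^{13}}.\tag{4.15}
$$

By (2.6), the second term of (4.8) therefore corresponds to

$$
\mathcal A\supset\frac{32}{45}\,\pi^{11}g_s^6\,\alpha'^{10}\,p^8q^6\log q^2 .\tag{4.16}
$$

Putting $p^8=s^4/256$, including the factor $g_s^{-\alpha't}$, and adding the exchange term gives (1.1). This is statement 2.

**The order of limits.** One may worry that we have expanded first in the energy, whereas (2.7) expands first in the coupling. To settle this, put $\alpha's=g_s^\eta$, with $\eta$ small and positive. Then $\alpha's\log(1/g_s)\to0$, so the low energy expansion applies. By keeping enough terms, and taking $\ell$ large enough that short distances do not affect them, we can make its error $O(g_s^8)$. What is kept is a finite sum of powers of $g_s$ and $s$, multiplied by logarithms.

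Let $\mathcal D$ denote the operation $g_s\to2g_s$ at fixed $s$. Act on both sides of (2.7) with

$$
(\mathcal D-2^6)\prod_{j=0}^{5}(\mathcal D-2^j)^{k}.\tag{4.17}
$$

This annihilates the three string terms, whatever their coefficients. For $k$ large enough it also annihilates all the gauge theory terms below order $g_s^6$, together with their logarithms. At order $g_s^6$ it removes the terms without $\log g_s$, and in the others it lowers the degree in $\log g_s$ by one.

By (4.13) something survives at order $g_s^6s^4$. Terms with the same power of $s$ could cancel through $\log\alpha's=\eta\log g_s$ only for finitely many values of $\eta$, which we avoid. The terms beyond order $g_s^6$ are negligible when $\eta$ is small. The left side is thus at least of order $g_s^{6+4\eta}$, while the right side is $O(g_s^{6+\kappa-K\eta})$. For $\eta<\kappa/(K+4)$ this is a contradiction, which establishes statement 3.

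The argument used nothing about the $a_\ell^{(h)}$ except that they are independent of $g_s$. In particular, no choice of contact terms with a power series expansion in $g_s$ can restore the equivalence.

## 5. Conclusion

We have compared the two sides of the finite $N$ conjecture at order $g_s^6$. The genus two DLCQ amplitude is given by (3.10), and its higher partial waves have no term below order $s^4$. The gauge theory has a term of order $s^3$, followed by a logarithm of the string coupling. Finite $N$ M(atrix) theory is therefore not perturbatively equivalent to the DLCQ world sheet expansion. The agreement at genus one has not been examined here, so it is not claimed that this is the first discrepancy.

The result does not refute the conjecture that finite $N$ matrix theory is the lightlike limit of the *exact* theory [8]. Eq. (3.9) suggests how the two statements fit together. The two terms that disappear in the lightlike limit are proportional to $g_s^6(R_s/\sqrt{\alpha'})^{-\alpha't}$ and its $u$ channel partner. The world sheet expansion can be trusted only while the T-dual coupling $g_s\sqrt{\alpha'}/R_s$ is small. If we stop at $R_s\sim g_s\sqrt{\alpha'}$, the first of these terms becomes $g_s^{6-\alpha't}$ times a function of $t$ alone. That is just the form of (1.1). This is an interpretation rather than a derivation, but it indicates that the lightlike limit does not commute with the genus expansion.

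There is also no conflict with the large $N$ conjecture of [2]. For gravitons with longitudinal momenta $N_1$ and $N_2$, treated as pointlike, the phase (4.6) is multiplied by $N_1N_2$. At fixed $s$ and $t$ the graviton exchange term in $\mathcal A$ is then unchanged, while (4.16) is divided by $(N_1N_2)^2$. On this estimate the discrepancy disappears when the lightlike circle is decompactified.

It seems, then, that the weak coupling form of the finite $N$ conjecture should be amended. Along with the integer powers of $g_s$ supplied by world sheets, the amplitude contains powers whose exponents depend on the momentum transfer. Eq. (1.1) gives the long range part of one such term. Its short range part depends on the strongly coupled region of the gauge theory and remains to be found.

## Acknowledgments

This paper rests on the two loop integrand of D'Hoker and Phong, on the treatment of the lightlike limit by Bilal and by Uehara and Yamada, and on the localization to branched covers found by Grignani, Orland, Paniak and Semenoff. The one loop phase shift, the power counting and the logarithmic growth of strings are also known results, taken from the works cited.
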